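\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\reff}[1]{(\ref{#1})}

\theoremstyle{plain}
\newtheorem{theo*}{Theorem}
\newtheorem{cor*}[theo*]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rP}{{\rm P}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}

\begin{document}

\title[A sharp bottleneck at the MRCA time]{A sharp bottleneck at the MRCA time for stationary branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


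\begin{abstract}
We consider a stationary population given by a sub-critical continuous state branching process conditioned on non-extinction. Chen and Delmas proved that its size $Z^A$ just before the most recent common ancestor (MRCA) is stochastically smaller than its current size $Z_0$. We give the optimal form of this bottleneck effect. For every branching mechanism, $Z^A$ is stochastically smaller than $\sqrt{U}Z_0$, where $U$ is an independent uniform random variable, and the two distributions coincide exactly in the quadratic case. In particular the mean size is always reduced by at least one third. A second optimal inequality compares the quantiles. It implies that $Z^A$ is less than an independent copy of $Z_0$ with probability at least $6\log 2-7/2$. We also prove that $\P(Z^A<Z_0)>5/8$ for every branching mechanism, and that the value $11/16$ of the quadratic case is not a lower bound.
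\end{abstract}

\maketitle

\section{Introduction}

Continuous state branching processes (CB) were introduced by Jirina \cite{jirina} (1958) as models for large populations of random size. A sub-critical CB has no non-trivial stationary regime, but one can be recovered by conditioning on non-extinction, see Roelly-Coppoletta and Rouault \cite{rr} (1989), Li \cite{li} (2000) and Lambert \cite{lambert07} (2007). The conditioned process is a CB with immigration in the sense of Kawazu and Watanabe \cite{kw} (1971), the immigrants being the offspring of an immortal individual. Its genealogy was studied by Lambert \cite{lambert03} (2003) and, in the critical stable case, by Evans and Ralph \cite{er} (2010).

Chen and Delmas \cite{cd} (2012) considered the stationary version $Z=(Z_t,t\in\R)$ of this process. Let $\psi$ be the branching mechanism, see \reff{eq:psi}. Let $A$ be the time to the most recent common ancestor (TMRCA) of the population living at time $0$, and let $Z^A=Z_{(-A)-}$ be the size of the population just before the MRCA. They discovered a bottleneck effect: for all $t,z>0$,
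\begin{equation}\label{eq:cd}
\P(Z^A\leq z\,|\,A=t)\geq \P(Z_0\leq z).
\end{equation}
When $\psi$ is quadratic, they measured this effect by an explicit computation:
\begin{equation}\label{eq:cd-quad}
\E[Z^A]=\frac23\,\E[Z_0]\quad\text{and}\quad \P(Z^A<Z_0)=\frac{11}{16},
\end{equation}
and both identities also hold conditionally on $A$.

Inequality \reff{eq:cd} was extended to general immigration mechanisms by Bi \cite{bi} (2013), and to quadratic populations with non-neutral mutations by Bi and Delmas \cite{bd} (2013). Abraham, Delmas and He \cite{adh} (2021) described the ancestral process for stable and general mechanisms. To our knowledge, no bound on the strength of the bottleneck is known for a general $\psi$.

Our goal is to give the best such bounds. We work under the assumptions of \cite{cd}, namely \reff{eq:A1} and \reff{eq:A2} below, which ensure that $A$ and $Z_0$ are finite. The main result, Theorem \ref{theo:main}, states that the quadratic mechanism produces the weakest possible bottleneck.

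\begin{theo*}\label{theo:1}
Let $t,z>0$ and $b=\sqrt{\P(A\leq t)}$. We have
\[
\P(Z^A\leq bz\,|\,A=t)\geq \P(Z_0\leq z).
\]
This is an equality if $\psi$ is quadratic, and a strict inequality otherwise.
\end{theo*}

Inequality \reff{eq:cd} is the same statement with $b$ replaced by $1$. Integrating over $A$ gives a factor whose distribution does not depend on $\psi$, see Corollary \ref{cor:beta}.

\begin{cor*}
Let $B$ be independent of $Z_0$, with density $2b$ on $(0,1)$. Then $Z^A$ is stochastically smaller than $BZ_0$. In particular, for all $r>0$,
\[
\E[(Z^A)^r]\leq \frac{2}{2+r}\,\E[Z_0^r],
\quad\text{and thus}\quad
\E[Z^A]\leq \frac23\,\E[Z_0].
\]
When $\E[Z_0^r]$ is finite, equality holds if and only if $\psi$ is quadratic.
\end{cor*}

If $Z_0$ is spread over many orders of magnitude, multiplying it by $B$ hardly changes its quantiles. We therefore prove a second inequality, on the scale of quantiles. Let $\theta$ be the increasing function such that $\theta(Z_0)$ has the Gamma density $w\expp{-w}$. The next result is contained in Theorem \ref{theo:main} and Corollary \ref{cor:quantile}.

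\begin{theo*}
Theorem \ref{theo:1} remains true with $Z^A$ and $Z_0$ replaced by $\theta(Z^A)$ and $\theta(Z_0)$. Consequently, if $Z'_0$ is distributed as $Z_0$ and independent of $Z^A$, then
\[
\P(Z^A<Z'_0)\geq 6\log 2-\frac72=0.6588\ldots,
\]
with equality if and only if $\psi$ is quadratic.
\end{theo*}

It is then natural to expect that $11/16=0.6875$ is the minimum of $\P(Z^A<Z_0)$. This is false, see Theorem \ref{theo:58} and Proposition \ref{prop:example}.

\begin{theo*}
For every branching mechanism, $\P(Z^A<Z_0)>5/8$. There are branching mechanisms for which $\P(Z^A<Z_0)$ is arbitrarily close to $6\log 2-7/2$.
\end{theo*}

Unlike the previous ones, this bound is not claimed to be optimal. We conjecture that the infimum of $\P(Z^A<Z_0)$ is $6\log 2-7/2$, but we only prove that it lies between $5/8$ and this value.

The starting point of the proofs is a result of \cite{cd}: given $A$, the distribution of $Z^A$ is an exponential tilt of that of $Z_0$. Inequality \reff{eq:cd} follows from this fact whatever the distribution of $Z_0$. To go further, we show that $Z_0$ has a density $f$ such that $f(z)/z$ is non-increasing. Together with an exact identity, this bounds from below the speed at which tilting moves the mass towards $0$.

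\bigskip

The paper is organized as follows. Section \ref{sec:SCB} presents the model and the results of \cite{cd} that we use. In Section \ref{sec:law} we study the stationary distribution and its exponential tilts. The optimal bottleneck inequalities are proved in Section \ref{sec:TMRCA}, and the bound $5/8$ in Section \ref{sec:current}. Section \ref{sec:quad} is devoted to perturbations of the quadratic mechanism.

\section{Stationary CB}\label{sec:SCB}

\subsection{Continuous state branching process}
Let $\psi$ be a sub-critical branching mechanism: for $\lambda\geq 0$,
\begin{equation}\label{eq:psi}
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,+\infty)}\pi(d\ell)\,\big(\expp{-\lambda\ell}-1+\lambda\ell\big),
\end{equation}
with $\alpha>0$, $\beta\geq 0$ and $\int(\ell\wedge\ell^2)\,\pi(d\ell)<+\infty$. We say that $\psi$ is quadratic if $\pi=0$. Throughout the paper we assume
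\begin{equation}\label{eq:A1}\tag{A1}
\int_1^\infty\frac{dv}{\psi(v)}<+\infty
\end{equation}
and
\begin{equation}\label{eq:A2}\tag{A2}
\int_1^\infty \ell\log(\ell)\,\pi(d\ell)<+\infty.
\end{equation}
We set
\[
\phi(\lambda)=\psi'(\lambda)-\alpha=2\beta\lambda+\int_{(0,+\infty)}\pi(d\ell)\,\ell\,\big(1-\expp{-\lambda\ell}\big).
\]
Notice that \reff{eq:A1} forces $\phi(+\infty)=+\infty$, that is $\beta>0$ or $\int_{(0,1)}\ell\,\pi(d\ell)=+\infty$. For $\lambda,t>0$, we define $u(\lambda,t)$ and $c(t)$ by
\[
\int_{u(\lambda,t)}^\lambda\frac{dv}{\psi(v)}=t
\quad\text{and}\quad
\int_{c(t)}^\infty\frac{dv}{\psi(v)}=t.
\]
The function $c$ is a decreasing bijection of $(0,+\infty)$, and $c'=-\psi(c)$. We denote by $\rP_\ell$ the law of the CB $Y$ started at $\ell$, under which $Y_t$ has Laplace transform $\expp{-\ell u(\lambda,t)}$, and by $\N$ its canonical measure. By convention $Y_t=0$ for $t<0$.

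\subsection{Poisson point measure of clans}
Let $\sum_{i\in\ci}\delta_{(t_i,Y^i)}$ be a Poisson point measure with intensity $\ind_\R(t)\,dt\,\mu(dY)$, where
\[
\mu=2\beta\,\N+\int_{(0,+\infty)}\ell\,\pi(d\ell)\,\rP_\ell .
\]
The process $Y^i$ is the clan born from the immortal individual at time $t_i$. The stationary CB is $Z_t=\sum_{i\in\ci}Y^i_{t-t_i}$. By \cite[Section 3]{cd}, we have a.s. $0<Z_0<+\infty$, and
\begin{equation}\label{eq:L}
L(\lambda):=\E\big[\expp{-\lambda Z_0}\big]=\exp\Big(-\int_0^\lambda m(v)\,dv\Big),
\quad\text{where}\quad m=\frac{\phi}{\psi}.
\end{equation}
More generally, the contribution $Z^{(t)}=\sum_{i\in\ci}Y^i_{-t_i}\ind_{\{t_i\geq -t\}}$ of the clans of age at most $t$ satisfies
\begin{equation}\label{eq:Zt}
\E\big[\expp{-\lambda Z^{(t)}}\big]=\exp\Big(-\int_0^t\phi(u(\lambda,s))\,ds\Big)=\frac{L(\lambda)}{L(u(\lambda,t))}.
\end{equation}
If $\psi$ is quadratic, then $L(\lambda)=(1+\beta\lambda/\alpha)^{-2}$, so that $Z_0$ has a Gamma distribution with shape parameter $2$.

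\subsection{TMRCA}
The TMRCA is the age of the oldest clan alive at time $0$:
\[
A=\sup\{-t_i;\ i\in\ci,\ Y^i_{-t_i}>0\}.
\]
Let $Z^O$ be the size of this clan at time $0$. We set $Z^I=Z_0-Z^O$ and $Z^A=Z_{(-A)-}$. The following is Theorem 4.1 of \cite{cd}, written in terms of $L$.

\begin{theo}[Chen and Delmas]\label{theo:cd}
For $t>0$, we have
\[
\P(A\leq t)=L(c(t))=\exp\Big(-\int_t^\infty\phi(c(s))\,ds\Big).
\]
Given $A=t$, the random variables $Z^A$, $Z^I$ and $Z^O$ are independent, with respective Laplace transforms
\[
\frac{L(\lambda+c(t))}{L(c(t))},\qquad
\frac{L(\lambda)}{L(u(\lambda,t))}
\quad\text{and}\quad
1-\frac{\phi(u(\lambda,t))}{\phi(c(t))}.
\]
\end{theo}

We always use this version of the conditional distribution. Since $A$ has a continuous distribution function, the random variable
\[
U=L(c(A))
\]
is uniform on $(0,1)$. The event $\{A\leq t\}$ depends only on the clans born before $-t$, and on this event $Z_0=Z^{(t)}$. Therefore:
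\begin{equation}\label{eq:cond}
\text{given $\{A\leq t\}$, $Z_0$ is distributed as $Z^{(t)}$.}
\end{equation}

\section{The stationary distribution and its exponential tilts}\label{sec:law}

\subsection{Scale function and density of $Z_0$}
Let $X$ be under $\bP_y$ a L\'evy process with no negative jumps, started at $y>0$, such that $\bE_y[\expp{-\lambda(X_t-y)}]=\expp{t\psi(\lambda)}$. It has infinite variation. Let $\tau$ be its first passage time below $0$.

We recall the properties of the scale function $W$, see \cite[Chapter VII]{bertoin} or \cite{kkr}. It is continuous on $\R$, zero on $(-\infty,0]$ and strictly increasing on $[0,+\infty)$. It satisfies
\begin{equation}\label{eq:W}
\int_0^\infty\expp{-\lambda z}\,W(z)\,dz=\frac1{\psi(\lambda)},\quad\lambda>0,
\end{equation}
and it solves the two-sided exit problem: for $0<y<z$,
\begin{equation}\label{eq:exit}
\bP_y\Big(\sup_{t\leq\tau}X_t>z\Big)=1-\frac{W(z-y)}{W(z)}.
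\end{equation}
The function in the next Lemma is the potential density of the CB started at $y$, see Liu, Ren and Yang \cite{lry}.

\begin{lem}\label{lem:green}
For every $y>0$, the function $z\mapsto (W(z)-W(z-y))/z$ is non-increasing on $(0,+\infty)$.
\end{lem}

\begin{proof}
This function is the product of $W(z)/z$ and $h_y(z)=1-W(z-y)/W(z)$, which are non-negative. We have $h_y=1$ on $(0,y]$, so $h_y$ is non-increasing by \reff{eq:exit}.

As $X$ has no negative jumps and $\bE_y[X_t]=y-\alpha t$, the stopped process $(X_{t\wedge\tau},t\geq 0)$ is a non-negative supermartingale. The maximal inequality gives $h_y(z)\leq y/z$ for $0<y<z$, that is $W(z-y)/(z-y)\geq W(z)/z$. Since $y\in(0,z)$ is arbitrary, $W(z)/z$ is also non-increasing.
\end{proof}

\begin{prop}\label{prop:density}
The random variable $Z_0$ has the density
\begin{equation}\label{eq:f}
f(z)=\alpha\,\E\left[\frac{W(z)-W(z-Z_0)}{Z_0}\right],\quad z>0.
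\end{equation}
The function $f$ is finite, positive and continuous on $(0,+\infty)$, and $z\mapsto f(z)/z$ is non-increasing.
\end{prop}

\begin{proof}
By \reff{eq:L}, we have $(\psi L)'=(\psi'-\phi)L=\alpha L$. As $\psi(0)=0$, we get
\[
L(\lambda)=\frac{\alpha}{\psi(\lambda)}\int_0^\lambda L(v)\,dv
=\alpha\,\E\left[\frac{1-\expp{-\lambda Z_0}}{Z_0\,\psi(\lambda)}\right].
\]
By \reff{eq:W} and Tonelli's theorem, this is the Laplace transform of the right-hand side of \reff{eq:f}. Hence $f$ is a density of $Z_0$.

It is positive because $W$ is strictly increasing. Lemma \ref{lem:green} shows that $f(z)/z$ is non-increasing. Being finite a.e., $f$ is thus finite everywhere. For $z\geq z_0>0$, the same Lemma bounds $(W(z)-W(z-Z_0))/(zZ_0)$ by its value at $z_0$, which is integrable. Continuity follows by dominated convergence.
\end{proof}

Since $Z_0$ follows the size-biased Yaglom distribution \cite{lambert07}, this Proposition says that the Yaglom distribution has a non-increasing density.

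\subsection{Exponential tilts}
For $x\geq 0$ and $z>0$, we set
\[
f_x(z)=\frac{\expp{-xz}f(z)}{L(x)}
\quad\text{and}\quad
F_x(z)=\int_0^z f_x(w)\,dw.
\]
For $x>0$, the probability density $f_x$ has mean $m(x)$ and variance $-m'(x)$. The function $(x,z)\mapsto F_x(z)$ is of class $\cc^1$ on $(0,+\infty)^2$, and
\[
\Delta_x(z):=\partial_xF_x(z)=\int_0^z(m(x)-w)f_x(w)\,dw=\int_z^\infty(w-m(x))f_x(w)\,dw.
\]
The ratio $\Delta_x/f_x$ is known as the Stein kernel of $f_x$, see \cite{lrs}. For the Gamma distribution with shape parameter $2$ and mean $m(x)$, it equals $m(x)z/2$. The next Proposition is the key estimate of the paper.

\begin{prop}\label{prop:key}
For all $x,z>0$, we have
\begin{equation}\label{eq:key}
\Delta_x(z)\geq\frac{m(x)}{2}\,z f_x(z).
\end{equation}
This is an equality if $\pi=0$, and a strict inequality otherwise.
\end{prop}

\begin{proof}
Fix $x>0$ and consider the continuous function
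\[
D(z)=\psi(x)L(x)\,\expp{xz}\Delta_x(z)=\psi(x)\int_0^z\expp{x(z-w)}(m(x)-w)f(w)\,dw.
\]
Inequality \reff{eq:key} reads $D(z)\geq\phi(x)zf(z)/2$.

We first write $D$ as a sum of non-negative terms. We claim that for a.e. $z>0$,
\begin{equation}\label{eq:D}
D(z)=\beta x\,zf(z)+\int\pi(d\ell)\int_0^{z\wedge\ell}(z+\ell-s)\big(1-\expp{-x(\ell-s)}\big)f(z-s)\,ds.
\end{equation}
We compare the Laplace transforms of the two sides at $\lambda>x$. Since $zf(z)$ has Laplace transform $m(\lambda)L(\lambda)$, that of $D$ is
\begin{equation}\label{eq:LapD}
L(\lambda)\,\frac{\phi(x)-\psi(x)m(\lambda)}{\lambda-x}.
\end{equation}
The inner integral in \reff{eq:D} is the convolution of the functions $w\mapsto(w+\ell)f(w)$ and $s\mapsto(1-\expp{-x(\ell-s)})\ind_{\{s<\ell\}}$. Their Laplace transforms are $(m(\lambda)+\ell)L(\lambda)$ and
\[
\kappa_\ell=\frac{1-\expp{-\lambda\ell}}{\lambda}-\frac{\expp{-x\ell}-\expp{-\lambda\ell}}{\lambda-x}
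=\frac{\lambda(1-\expp{-x\ell})-x(1-\expp{-\lambda\ell})}{\lambda(\lambda-x)}.
\]
The definitions of $\psi$ and $\phi$ give
\[
\beta x+\int\kappa_\ell\,\pi(d\ell)=\frac{x\psi(\lambda)-\lambda\psi(x)}{\lambda(\lambda-x)}
\quad\text{and}\quad
\int\ell\,\kappa_\ell\,\pi(d\ell)=\frac{\lambda\phi(x)-x\phi(\lambda)}{\lambda(\lambda-x)}.
\]
Thus the Laplace transform of the right-hand side of \reff{eq:D} is
\[
L(\lambda)\,\frac{m(\lambda)\big(x\psi(\lambda)-\lambda\psi(x)\big)+\lambda\phi(x)-x\phi(\lambda)}{\lambda(\lambda-x)}.
\]
As $m\psi=\phi$, this equals \reff{eq:LapD}, which proves \reff{eq:D}. If $\pi=0$, then $\phi(x)=2\beta x$, and we get equality in \reff{eq:key} for a.e. $z$, hence for all $z$ by continuity.

We now bound the integral term in \reff{eq:D}. For $0<s<z\wedge\ell$, Proposition \ref{prop:density} and the concavity of $r\mapsto1-\expp{-xr}$ give
\[
f(z-s)\geq\frac{z-s}{z}\,f(z)
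\quad\text{and}\quad
1-\expp{-x(\ell-s)}\geq\frac{\ell-s}{\ell}\,\big(1-\expp{-x\ell}\big).
\]
Since $(z+\ell-2s)(z-s)(\ell-s)$ is the derivative in $s$ of $-(z-s)^2(\ell-s)^2/2$, we have
\[
\int_0^{z\wedge\ell}(z+\ell-s)(z-s)(\ell-s)\,ds=\frac{z^2\ell^2}{2}+\int_0^{z\wedge\ell}s(z-s)(\ell-s)\,ds.
\]
Plugging this in \reff{eq:D}, and using $\phi(x)/2=\beta x+\frac12\int\ell(1-\expp{-x\ell})\,\pi(d\ell)$, we obtain for a.e. $z>0$:
\begin{equation}\label{eq:rest}
D(z)-\frac{\phi(x)}{2}\,zf(z)\geq\frac{f(z)}{z}\,R(z),
\end{equation}
where
\[
R(z)=\int\pi(d\ell)\,\frac{1-\expp{-x\ell}}{\ell}\int_0^{z\wedge\ell}s(z-s)(\ell-s)\,ds.
\]
The functions $D$ and $f$ are continuous and $R$ is non-decreasing. Taking limits from the right, we deduce that \reff{eq:rest} holds for all $z>0$. Finally $R$ is positive if $\pi\neq0$.
\end{proof}

\subsection{Comparison with the Gamma distribution}
Let $G_n$ be the distribution function of the sum of $n$ independent exponential random variables with mean $1$. We shall use
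\[
G_2(w)=1-(1+w)\expp{-w},\qquad
G_4(w)=1-\Big(1+w+\frac{w^2}{2}+\frac{w^3}{6}\Big)\expp{-w},
\]
and the function
\[
g(w)=\frac{w^2}{2}\,\expp{-w}=\frac w2\,G_2'(w).
\]
For $x\geq0$ and $z>0$, we set $\theta_x(z)=G_2^{-1}(F_x(z))$, and we write $\theta=\theta_0$. Then $\theta$ is an increasing bijection of $(0,+\infty)$, and $\theta(Z_0)$ has distribution function $G_2$.

The next result says that $f_x$ dominates the distribution $G_2$ in the Lorenz order. Deriving convex comparisons from bounds of Stein type is a known idea, see for instance \cite{aj} for the Gaussian case. We give a direct proof.

\begin{prop}\label{prop:lorenz}
For all $x,z>0$, we have
\[
\Delta_x(z)\geq m(x)\,g(\theta_x(z)).
\]
This is an equality if $\pi=0$, and a strict inequality otherwise.
\end{prop}

\begin{proof}
Fix $x>0$ and let $Q$ be the inverse of $F_x$. For $p\in(0,1)$, we set
\[
H(p)=\frac{\Delta_x(Q(p))}{m(x)}
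\quad\text{and}\quad
H_0(p)=g\big(G_2^{-1}(p)\big).
\]
We have to compare $H$ and $H_0$. Both functions are positive and tend to $0$ at $0$ and at $1$. As $f_x$ is positive and continuous, $H$ is of class $\cc^2$, with
\[
H'=1-\frac{Q}{m(x)}
\quad\text{and}\quad
H''=-\frac{1}{m(x)f_x(Q)}<0.
\]
Hence \reff{eq:key} is equivalent to
\begin{equation}\label{eq:H}
-2HH''\geq1-H'.
\end{equation}
With $w=G_2^{-1}(p)$, we have $H_0'(p)=1-w/2$ and $H_0''(p)=-\expp{w}/(2w)$. Therefore $-2H_0H_0''=1-H_0'$.

Assume that $H\leq H_0$ at some point of $(0,1)$. Then $H-H_0$ attains a non-positive minimum at some $p\in(0,1)$. At this point we have $0<H\leq H_0$, $H'=H_0'$ and $0<-H''\leq-H_0''$, so that
\[
1-H'\leq-2HH''\leq-2H_0H_0''=1-H_0'=1-H'.
\]
Both inequalities are thus equalities. The second one gives $H(p)=H_0(p)$, so the minimum is $0$. The first one gives $\pi=0$, by Proposition \ref{prop:key}. This proves that $H\geq H_0$ in all cases, and that $H>H_0$ if $\pi\neq0$.

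If $\pi=0$, then $F_x(z)=G_2(2z/m(x))$, and $H=H_0$.
\end{proof}

\section{Population size at the MRCA time}\label{sec:TMRCA}

By Theorem \ref{theo:cd}, the distribution function of $Z^A$ given $A=t$ is $F_{c(t)}$. We can now prove the main result.

\begin{theo}\label{theo:main}
Let $t,z>0$ and $b=\sqrt{\P(A\leq t)}$. We have
\begin{align}
\P(Z^A\leq bz\,|\,A=t)&\geq\P(Z_0\leq z),\label{eq:main1}\\
\P(\theta(Z^A)\leq bz\,|\,A=t)&\geq\P(\theta(Z_0)\leq z).\label{eq:main2}
\end{align}
Both are equalities if $\pi=0$, and both are strict inequalities otherwise.
\end{theo}

\begin{proof}
Set $b(x)=\sqrt{L(x)}$, so that $b=b(c(t))$. By \reff{eq:L}, we have $b'(x)=-m(x)b(x)/2$ for $x>0$. Proposition \ref{prop:key} gives
\[
\frac{d}{dx}F_x\big(b(x)z\big)=\Delta_x\big(b(x)z\big)-\frac{m(x)}{2}\,b(x)z\,f_x\big(b(x)z\big)\geq0.
\]
As $x$ decreases to $0$, $F_x(b(x)z)$ converges to $F_0(z)$. Hence $F_x(b(x)z)\geq F_0(z)$ for all $x>0$. Taking $x=c(t)$ yields \reff{eq:main1}.

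Similarly, Proposition \ref{prop:lorenz} gives
\[
\partial_x\theta_x(z)=\frac{\Delta_x(z)}{G_2'(\theta_x(z))}\geq\frac{m(x)}{2}\,\theta_x(z).
\]
Thus $x\mapsto b(x)\theta_x(z)$ is non-decreasing, and its limit at $0$ is $\theta(z)$. We deduce that for all $x,z>0$,
\begin{equation}\label{eq:Fx}
F_x(z)\geq G_2\big(\theta(z)/b(x)\big).
\end{equation}
Taking $x=c(t)$ and replacing $z$ by $\theta^{-1}(bz)$ yields \reff{eq:main2}.

The two differential inequalities are equalities if $\pi=0$, and are strict at every point otherwise. This gives the last assertion.
\end{proof}

From now on, $B$ has density $2b$ on $(0,1)$, and $\gamma,\gamma'$ have distribution function $G_2$. These three random variables are independent of each other and of the population. Notice that $\sqrt U$ is distributed as $B$.

\begin{cor}\label{cor:beta}
For all $z>0$, we have $\P(Z^A\leq z)\geq\P(BZ_0\leq z)$, with equality if and only if $\pi=0$. For all $r>0$, we have
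\[
\E[(Z^A)^r]\leq\frac{2}{2+r}\,\E[Z_0^r].
\]
If $\E[Z_0^r]<+\infty$, then equality holds if and only if $\pi=0$.
\end{cor}

\begin{proof}
Inequality \reff{eq:main1} reads $\P(Z^A\leq z\,|\,A)\geq F_0(z/\sqrt U)$. Taking expectations gives the first assertion. For the second one, integrate the tails against $rz^{r-1}dz$ and use $\E[B^r]=2/(2+r)$.
\end{proof}

\begin{cor}\label{cor:quantile}
Let $z>0$ and define $w$ by $\P(Z_0\leq z)=G_2(w)$. We have
\[
\P(Z^A\leq z)-\P(Z_0\leq z)\geq w^2\int_w^\infty\expp{-s}\,\frac{ds}{s}.
\]
If $Z'_0$ is distributed as $Z_0$ and independent of $Z^A$, then
\[
\P(Z^A<Z'_0)\geq6\log2-\frac72.
\]
In both cases, equality holds if and only if $\pi=0$.
\end{cor}

\begin{proof}
By \reff{eq:Fx} and an integration by parts, we have
\[
\P(Z^A\leq z)\geq\int_0^12b\,G_2(w/b)\,db=G_2(w)+w^2\int_0^1\expp{-w/b}\,\frac{db}{b}.
\]
This is the first inequality. As $\theta(Z'_0)$ is distributed as $\gamma'$ and $Z^A$ has no atom, we also get $\P(Z^A<Z'_0)\geq\E[G_2(\gamma'/B)]=\P(B\gamma<\gamma')$. The ratio $\gamma/(\gamma+\gamma')$ has distribution function $3p^2-2p^3$ on $(0,1)$. Therefore
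\begin{equation}\label{eq:const}
\P(B\gamma<\gamma')=\int_0^12b\left(\frac{3}{(1+b)^2}-\frac{2}{(1+b)^3}\right)db=6\log2-\frac72.
\end{equation}
The equality cases are those of Theorem \ref{theo:main}.
\end{proof}

The factor $b$ can be bounded in terms of $\alpha t$ only. This allows us to compare $Z^A$ with the current population when both are conditioned on $A$.

\begin{cor}\label{cor:time}
For all $t>0$, we have $\P(A\leq t)\leq(1-\expp{-\alpha t})^2$. Hence, given $A=t$, $Z^A$ is stochastically smaller than $(1-\expp{-\alpha t})Z'_0$, where $Z'_0$ has the unconditional distribution of $Z_0$. Moreover,
\[
\E[Z^A\,|\,A=t]\leq\E[Z^I\,|\,A=t]\leq\E[Z_0\,|\,A=t].
\]
\end{cor}

\begin{proof}
The integral of $\Delta_x$ over $(0,+\infty)$ is the variance of $f_x$. Integrating \reff{eq:key} thus gives $-m'\geq m^2/2$, that is $\phi'\psi\leq\phi\,(\alpha+\phi/2)$. The function $y(t)=1/\phi(c(t))$ then satisfies $y'\leq\alpha y+1/2$ and $y(0+)=0$. We deduce that $\phi(c(t))\geq2\alpha/(\expp{\alpha t}-1)$, and by Theorem \ref{theo:cd},
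\[
\P(A\leq t)\leq\exp\Big(-\int_t^\infty\frac{2\alpha\,ds}{\expp{\alpha s}-1}\Big)=(1-\expp{-\alpha t})^2.
\]
The stochastic comparison follows from \reff{eq:main1}. Finally, $\partial_\lambda u(0+,s)=\expp{-\alpha s}$, so \reff{eq:Zt} and Theorem \ref{theo:cd} give $\E[Z^I\,|\,A=t]=(1-\expp{-\alpha t})\,\E[Z_0]$, with $\E[Z_0]=\psi''(0+)/\alpha\in(0,+\infty]$.
\end{proof}

\section{Comparison with the current population}\label{sec:current}

Corollary \ref{cor:quantile} does not apply to $\P(Z^A<Z_0)$, because $Z^A$ and $Z_0$ both depend on $A$. We control this dependence with \reff{eq:cond}.

\begin{theo}\label{theo:58}
We have $\P(Z^A<Z_0)>5/8$.
\end{theo}

\begin{proof}
Set $V=\theta(Z_0)$, which has distribution function $G_2$. Since $Z^A$ and $Z_0$ are independent given $A$, we deduce from \reff{eq:Fx} that
\[
\P(Z^A<Z_0)=\E\big[F_{c(A)}(Z_0)\big]\geq\E\big[G_2(V/\sqrt U)\big].
\]
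We have $G_2(V/\sqrt U)=G_2(V)+\int_U^1g(V/\sqrt r)\,dr/r$. As $G_2(V)$ and $U$ are uniform on $(0,1)$, we get
\begin{equation}\label{eq:K}
\P(Z^A<Z_0)\geq\frac12+\int_0^1K(r)\,dr,
\quad\text{where}\quad
K(r)=\E\big[g(V/\sqrt r)\,\big|\,U\leq r\big]\geq 0.
\end{equation}

For $r\in(0,1)$, the event $\{U\leq r\}$ is of the form $\{A\leq t\}$. We have, for all $v>0$,
\begin{equation}\label{eq:sandwich}
G_2(v)\leq\P(V\leq v\,|\,U\leq r)\leq\frac{G_2(v)}{r}.
\end{equation}
Indeed, the lower bound follows from \reff{eq:cond} and $Z^{(t)}\leq Z_0$, and the upper bound from $\P(U\leq r)=r$. The upper bound also holds for all Borel sets, so the conditional distribution of $V$ has no atom.

The function $g$ increases on $(0,2)$ and decreases on $(2,+\infty)$. For $0<h<g(2)$, let $v_h^-<2<v_h^+$ be the two solutions of $g(v)=h$. Fix a level $k\in(0,g(2))$ and write $s=\sqrt r$. By \reff{eq:sandwich},
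\[
K(r)\geq\int_0^k\P\big(sv_h^-<V<sv_h^+\,\big|\,U\leq r\big)\,dh\geq J_k(r),
\]
where
\[
J_k(r)=\int_0^k\left(G_2(sv_h^+)-\frac{G_2(sv_h^-)}{r}\right)dh.
\]
For $v>0$, the function $r\mapsto G_2(v\sqrt r)$ is concave, since its derivative is $v^2\expp{-v\sqrt r}/2$. The function $r\mapsto G_2(v\sqrt r)/r=\int_0^vw\,\expp{-w\sqrt r}\,dw$ is convex. Hence $J_k$ is concave on $(0,1]$, and the trapezoidal rule bounds its integrals from below.

We now compute $J_k$. By Fubini's theorem,
\begin{align*}
\int_0^kG_2(sv_h^+)\,dh&=k\,G_2(sv_k^+)+\E\big[g(\gamma/s);\,\gamma>sv_k^+\big],\\
\int_0^kG_2(sv_h^-)\,dh&=k\,G_2(sv_k^-)-\E\big[g(\gamma/s);\,\gamma\leq sv_k^-\big].
\end{align*}
As $\E[g(\gamma/s);\gamma\leq sv]=3s^2(1+s)^{-4}G_4((1+s)v)$, we obtain
\begin{multline*}
J_k(s^2)=k\left(G_2(sv_k^+)-\frac{G_2(sv_k^-)}{s^2}\right)\\
+\frac{3}{(1+s)^4}\Big(G_4\big((1+s)v_k^-\big)+s^2\big(1-G_4((1+s)v_k^+)\big)\Big).
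\end{multline*}
We use two levels for which $v_k^\pm$ are explicit. The table gives the values of $J_k(s^2)$, rounded down to three decimals.
\[
\begin{array}{c|c|c|ccccc}
k&v_k^-&v_k^+&s=0.2&s=0.4&s=0.6&s=0.8&s=1\\\hline
(\log3)^2/6&\log3&3\log3&0.014&0.080&0.123&&\\
(\log2)^2/2&2\log2&4\log2&&&0.126&0.159&0.180
\end{array}
\]
We take the first level for $r\in[0.04,0.36]$ and the second one for $r\in[0.36,1]$. The trapezoidal rule with nodes $0.04$, $0.16$, $0.36$, $0.64$ and $1$ gives
\[
\int_0^1K(r)\,dr\geq0.06\times0.094+0.10\times0.203+0.14\times0.285+0.18\times0.339=0.12686.
\]
This is larger than $1/8$, and we conclude with \reff{eq:K}.
\end{proof}

\section{Perturbations of the quadratic branching mechanism}\label{sec:quad}

The constant $11/16$ in \reff{eq:cd-quad} is larger than $6\log2-7/2$ because of the dependence between $A$ and $Z_0$. This dependence can be removed with an arbitrarily small change in the distributions of $Z^A$ and $Z_0$. The idea is to make $\psi$ almost linear over a long range of large values of $\lambda$, which makes the MRCA very old.

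For $n\geq1$, we consider
\[
\psi_n(\lambda)=\lambda+\expp{-n^2}\lambda^2+2n^2\Big(\expp{-\lambda/n}-1+\frac{\lambda}{n}\Big).
\]
This is a branching mechanism with $\alpha=1$, $\beta=\expp{-n^2}$ and $\pi=2n^2\delta_{1/n}$, and it satisfies \reff{eq:A1} and \reff{eq:A2}. We add the index $n$ to the associated objects.

\begin{prop}\label{prop:example}
As $n$ goes to infinity, $(Z^A,Z_0)$ under $\P_n$ converges in distribution to $(B\gamma,\gamma')$. In particular,
\[
\lim_{n\to\infty}\P_n(Z^A<Z_0)=6\log2-\frac72<\frac{11}{16}.
\]
\end{prop}

\begin{proof}
We have $\psi_n(\lambda)\to\lambda+\lambda^2$ and $\phi_n(\lambda)\to2\lambda$. We also have $\psi_n(\lambda)\geq\lambda$ and $\phi_n(\lambda)\leq4\lambda$, so that $0\leq m_n\leq4$. By \reff{eq:L} and dominated convergence, $L_n(\lambda)$ converges to $(1+\lambda)^{-2}$, locally uniformly on $[0,+\infty)$.

Fix $x>0$ and set $t_n=c_n^{-1}(x)$. Since $\psi_n(v)\leq(2n+1)v+\expp{-n^2}v^2$, we have
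\[
t_n=\int_x^\infty\frac{dv}{\psi_n(v)}\geq\frac{1}{2n+1}\log\Big(1+\frac{(2n+1)\,\expp{n^2}}{x}\Big)\xrightarrow[n\to\infty]{}+\infty.
\]
Thus $u_n(\lambda,t_n)\leq\lambda\expp{-t_n}$ converges to $0$. Set $C_n=c_n(A)$. By \reff{eq:Zt}, \reff{eq:cond} and Theorem \ref{theo:cd}, we get for $\lambda\geq 0$:
\[
\E_n\big[\expp{-\lambda Z_0};\,C_n\geq x\big]=\frac{L_n(x)L_n(\lambda)}{L_n(u_n(\lambda,t_n))}\xrightarrow[n\to\infty]{}\frac{1}{(1+x)^2(1+\lambda)^2}.
\]
As $\P(B^{-1}-1\geq x)=(1+x)^{-2}$, this shows that $(C_n,Z_0)$ converges in distribution to $(B^{-1}-1,\gamma')$.

For $\eta\geq0$, the functions $x\mapsto L_n(\eta+x)/L_n(x)$ are bounded by $1$ and converge locally uniformly to $(1+\eta/(1+x))^{-2}$. Using Theorem \ref{theo:cd} again, we deduce that
\[
\E_n\big[\expp{-\eta Z^A-\lambda Z_0}\big]=\E_n\left[\frac{L_n(\eta+C_n)}{L_n(C_n)}\,\expp{-\lambda Z_0}\right]
\xrightarrow[n\to\infty]{}\frac{\E\big[(1+\eta B)^{-2}\big]}{(1+\lambda)^2}.
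\]
The limit is the Laplace transform of $(B\gamma,\gamma')$. Since $\P(B\gamma=\gamma')=0$, the last assertion follows from \reff{eq:const}.
\end{proof}

\begin{rem}
The same mechanisms show that the conditional identity $\E[Z^A|A]=\frac23\E[Z_0|A]$ of the quadratic case does not extend to an inequality for general $\psi$. Indeed, with $x$ and $t_n$ as above, we have $\E_n[Z^A\,|\,A=t_n]=m_n(x)\to2/(1+x)$, whereas Theorem \ref{theo:cd} gives
\[
\E_n[Z_0\,|\,A=t_n]=\psi_n''(0)\Big(1-\expp{-t_n}+\frac{\expp{-t_n}}{\phi_n(x)}\Big)\xrightarrow[n\to\infty]{}2.
\]
Since $x$ can be taken arbitrarily small, the constant $1$ in the bound $\E[Z^A|A]\leq\E[Z_0|A]$ of Corollary \ref{cor:time} is optimal.
\end{rem}

\end{document}
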